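\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\Hm{\mathcal{H}}
\def\ve{\varepsilon}
\def\bp{\langle A\rangle}
\def\si{$\mathcal{S}$}
\def\reg{H\setminus\Sigma}

\begin{document}

\begin{center}\Large\bf Hyperbolic Unfoldings of Stable Minimal Hypersurfaces\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} Lohkamp proved that the regular part of an area minimizing hypersurface is \si-uniform and conformal to a Gromov hyperbolic space whose boundary is the singular set. We remove the minimizing hypothesis. The conclusions hold for closed minimal hypersurfaces of finite index with small singular set, including those from min-max theory. In $\R^{n+1}$ they hold for $\theta$-stable minimal immersions of Euclidean volume growth, in the optimal range $\theta>(n-2)/n$. For complete smooth immersions in this range, \si-uniformity is in fact equivalent to Euclidean volume growth. Stability alone does not suffice: for each $n\ge7$ we exhibit a complete two-sided stable minimal immersion $\R^n\to\R^{n+1}$ whose volume grows like $r^{n+1}$ and whose unfolding is not hyperbolic.

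\tableofcontents

\section{Introduction}

Let $H^n$ be a minimal hypersurface in a manifold $M^{n+1}$, with singular set $\Sigma$ and second fundamental form $A$. For area minimizing $H$, Lohkamp \cite{L1} showed that any two regular points are joined by a curve that is not much longer than their distance and that stays away from regions of high curvature. He called this property \emph{\si-uniformity}. He deduced that $\reg$, measured in units of its curvature scale, is a Gromov hyperbolic space with boundary $\Sigma$. This \emph{hyperbolic unfolding} underlies his work on potential theory and scalar curvature \cite{L2,L3}, which also concerns minimizers and almost minimizers.

\medskip\noindent\textbf{Beyond minimizers.}
The proof in \cite{L1} uses comparison surfaces in two places. They give the isoperimetric inequality of Bombieri and Giusti \cite{BG}, and they prevent sheets from merging in a limit. Neither is available when $H$ is only stable. Stable hypersurfaces do have a compactness theory, due to Schoen--Simon \cite{SS} and Wickramasekera \cite{W} for embeddings, and to Bellettini \cite{Be}, Hong--Li--Wang \cite{HLW1} and Minter--Xiao \cite{MX} for immersions. But it allows higher multiplicity. It does not say whether large sheets can be joined through a tiny region near the singular set of the limit, and such a bottleneck would destroy uniformity.

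\medskip\noindent\textbf{Excluding bottlenecks.}
Our main new tool is a gap lemma: a function of small energy that almost takes only the values $0$ and $1$ is almost constant. It yields a Neumann--Poincar\'e inequality on stable hypersurfaces, which replaces \cite{BG}. The lemma can be seen as a local, quantitative form of the theorem of Cao, Shen and Zhu \cite{CSZ} that a complete stable minimal hypersurface in $\R^{n+1}$ has one end. The resulting proof of \si-uniformity takes no limits of hypersurfaces.

\subsection{Basic Notations}

Throughout, $n\ge3$ and $M^{n+1}$ is a closed Riemannian manifold or $\R^{n+1}$. A \emph{hypersurface} $(H,d)$ is the metric completion of a connected Riemannian $n$-manifold $\reg$ without boundary that has a smooth isometric immersion $\iota$ into $M$. Here $\Sigma$ is the set of added points. Balls $B_r(x)$ are open and \emph{intrinsic}. Volumes $|E|$, integrals and Sobolev spaces refer to the regular part. The mean curvature $h=\operatorname{tr}A$ is defined locally, up to sign.

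\begin{definition}[The class $\F$]
Let $\frac{n-2}{n}<\theta\le1$, $\Lambda\ge1$ and $K\ge0$, with $K=0$ if $M=\R^{n+1}$. We write $H\in\F(\theta,\Lambda,K)$ if the following hold.
\begin{description}
\item[(F1) Small singular set] Closed balls in $H$ are compact, and $H$ is compact if $M$ is. We have $\Hm^{n-4}(\Sigma)=0$, meaning $\Sigma=\emptyset$ for $n\le4$, and $|A|$ is unbounded near each point of $\Sigma$.
\item[(F2) Volume growth] $|B_r(x)|\le\Lambda r^n$ for all $x\in H$ and $r>0$.
\item[(F3) Stability] $|h|+|\nabla h|\le K$, and
\[
\theta\int|A|^2\varphi^2\le\int\big(|\nabla\varphi|^2+K\varphi^2\big)\quad\mbox{for all }\varphi\in C_c^\infty(\reg).
\]
\end{description}
\end{definition}

For $K=0$, condition (F3) says that $H$ is minimal and \emph{$\theta$-stable}. Two-sided stable minimal hypersurfaces in $\R^{n+1}$ are $1$-stable. We always leave aside the trivial case $A\equiv0$.

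\subsection{Main definitions and results}

\noindent\textbf{\si-uniformity.}
We use the metric \si-transform $\bp=\bp_1$ of \cite{L1}. It is given by $\bp=1/\delta$, where
\[
\delta(x):=\inf_{y\in\reg}\max\{d(x,y),\,1/|A|(y)\}.
\]
The function $\delta$ is $1$-Lipschitz on $H$ and vanishes exactly on $\Sigma$. On $B_{\delta(x)}(x)$ we have $|A|\le1/\delta(x)$. The space $\reg$ is \emph{$c$-\si-uniform}, for $c\ge1$, if any $p,q\in\reg$ are joined by a unit speed curve $\gamma:[0,l]\to\reg$ with
\begin{equation}\label{unif}
l\le c\,d(p,q)\qquad\mbox{and}\qquad\min\{s,l-s\}\le c\,\delta(\gamma(s))\quad\mbox{for all }s.
\end{equation}

\begin{theorem}[\si-uniformity]\label{thm1}
If $H\in\F(\theta,\Lambda,K)$, then $\reg$ is $c$-\si-uniform. For $M=\R^{n+1}$ we have $c=c(n,\theta,\Lambda)$. For closed $M$, the constant also depends on $M$, $K$ and $\operatorname{diam}H$.
\end{theorem}

\noindent\textbf{Hyperbolic geometry.}
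The \emph{unfolding} of $H$ is $X=(\reg,d_{\bp})$, where $d_{\bp}$ is the distance of the conformal metric $\delta^{-2}g_H$. For compact $H$ put $\widehat H=H$ and $\widehat\Sigma=\Sigma$. Otherwise $\widehat H$ is the one-point compactification and $\widehat\Sigma=\Sigma\cup\{\infty\}$.

\begin{theorem}[Hyperbolic unfoldings]\label{thm2}
If $H\in\F(\theta,\Lambda,K)$, then $X$ is a complete Gromov hyperbolic space of bounded geometry. The identity of $\reg$ extends to a homeomorphism from $\widehat H$ to the Gromov compactification of $X$. In particular $\partial_GX\cong\widehat\Sigma$. For $M=\R^{n+1}$ the hyperbolicity constant depends only on $n,\theta,\Lambda$.
\end{theorem}

As in \cite{L1}, bounded geometry means that all balls of some fixed radius are uniformly bi-Lipschitz to open subsets of $\R^n$. For embedded hypersurfaces the intrinsic notions above agree with the usual ones, and we obtain the following.

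\begin{corollary}[Embedded hypersurfaces]\label{cor}
Let $H\subset M$ be the connected support of a stationary integral $n$-varifold whose singular set $\Sigma$ has dimension at most $n-7$. Assume that either
\begin{enumerate}
\item[(a)] $M$ is closed and $\reg$ has finite Morse index, or
\item[(b)] $M=\R^{n+1}$, $\reg$ is stable, and $H$ has finite density at infinity.
\end{enumerate}
Then $\reg$ is connected, its completion is canonically homeomorphic to $H\subset M$, and Theorems \ref{thm1} and \ref{thm2} apply. Moreover, if $H$ is given multiplicity one, then so has each of its tangent cones, at a point or at infinity.
\end{corollary}

This covers the compact and the Euclidean area minimizers of \cite{L1}, as well as min-max hypersurfaces. By \cite{W}, it is enough to assume $\Hm^{n-1}(\Sigma)=0$. For cones with an isolated singularity, the last assertion is a known consequence of \cite{SS,Il}, see \cite[Section 1]{EM}.

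\medskip\noindent\textbf{Sharpness.}
The volume hypothesis is exactly what \si-uniformity requires.

\begin{theorem}[Uniformity and volume growth]\label{thm3}
Let $H\to\R^{n+1}$ be a complete, connected, smooth, non-flat $\theta$-stable minimal immersion with $\theta>\frac{n-2}{n}$. Then $H$ is \si-uniform if and only if it satisfies (F2) for some $\Lambda$. Each of the constants $c$ and $\Lambda$ can be bounded in terms of the other, $n$ and $\theta$.
\end{theorem}

One would like to conclude that every complete stable minimal hypersurface has a hyperbolic unfolding, with constants depending only on $n$. This is false.

\begin{theorem}[Counterexamples]\label{thm4}\hfill
\begin{enumerate}
\item[(i)] For each $n\ge7$ there is a complete two-sided stable minimal immersion $\R^n\to\R^{n+1}$ whose unfolding is not Gromov hyperbolic. For a suitable point $o$ and all $r\ge1$, the volume $|B_r(o)|$ is comparable to $r^{n+1}$.
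\item[(ii)] For $n\ge7$ and large $\Lambda$, there are smooth $H\in\F(1,\Lambda,0)$ in $\R^{n+1}$ whose unfoldings have hyperbolicity constant at least $\Lambda/C(n)$.
\item[(iii)] For each $n\ge3$, Theorem \ref{thm1} and the identification $\partial_GX\cong\widehat\Sigma$ fail for $\theta=\frac{n-2}{n}$.
\end{enumerate}
\end{theorem}

The range of dimensions in (i) is optimal, since complete two-sided stable minimal immersions are flat for $n\le6$, see \cite[Corollary 1.2]{HLW2} and the references there.

\begin{remark}[What is not proved]
The example in (i) is not proper. For \emph{properly embedded} stable hypersurfaces, Theorem \ref{thm3} reduces \si-uniformity to Euclidean volume growth, which we do not decide. We do not determine the optimal dependence of the constants on $\Lambda$. The almost minimizers of \cite{L1} are covered only when they satisfy (F1)--(F3).
\end{remark}

\section{Stability and \si-uniformity}

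In Sections \ref{cut}--\ref{curves} we assume $H\in\F(\theta,\Lambda,K)$. Constants $C$ depend only on $n,\theta,\Lambda$ unless we indicate otherwise. We put $\nu=\frac n{n-2}$ and $[t]_0^1=\min\{\max\{t,0\},1\}$.

\subsection{Cutoffs and small scales}\label{cut}

Embed $M$ isometrically in some $\R^N$. Let $\tau=\tau(n,\theta,\Lambda)\in(0,1)$ be a small number, which we will decrease finitely many times. There is $r_*=r_*(M,K,\tau)>0$ such that, after rescaling any radius $r\le r_*$ to $1$:
\begin{itemize}
\item (F3) holds with $\tau$ in place of $K$;
\item the second fundamental form of $M\subset\R^N$ has norm at most $\tau$;
\item in normal coordinates of radius $2$, the metric of $M$ is $\tau$-close in $C^5$ to the Euclidean one.
\end{itemize}
We call such radii \emph{small}. For $M=\R^{n+1}$ we take $r_*=\infty$. The phrase \emph{at unit scale} means that a small radius has been rescaled to $1$. The Gauss equation then gives
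\begin{equation}\label{ric}
\operatorname{Ric}(e,e)=-|Ae|^2+O\big(\tau(1+|A|^2)\big)\quad\mbox{for }|e|=1.
\end{equation}
A trace-free symmetric matrix $S_0$ satisfies $|S_0e|^2\le\frac{n-1}{n}|S_0|^2$ for $|e|\le1$. Applying this to the trace-free part of a symmetric matrix $S$ gives
\begin{equation}\label{kato}
\tfrac{n}{n-1}|Se|^2\le|S|^2+|Se|\,|\operatorname{tr}S|\quad\mbox{for }|e|\le1.
\end{equation}

Given a compact set $Z\subset\Sigma$, cover it by finitely many balls $B_{s_i}(y_i)$ with $y_i\in Z$ and $\sum s_i^{n-4}<1/j$. Put $\zeta_j=\min_i[d(\cdot,y_i)/s_i-1]_0^1$. Then $\zeta_j$ vanishes near $Z$, and $\zeta_j\to1$ on $\reg$. For a measure $\mu$ on $\reg$,
\begin{equation}\label{cap}
\int|\nabla\zeta_j|^2\,d\mu\to0\quad\mbox{if }\mu(B_s(y))=O(s^{n-2})\mbox{ as }s\to0,\mbox{ uniformly in }y\in Z.
\end{equation}
This applies to the volume measure. Hence (F3) and the Michael--Simon inequality \cite{MS} extend to bounded $W^{1,2}$-functions with compact support in $H$. At unit scale the latter gives
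\begin{equation}\label{sob}
\|\varphi\|_{L^{n/(n-1)}}\le C(n)\int\big(|\nabla\varphi|+|\varphi|\big),\qquad
\|\varphi\|^2_{L^{2\nu}}\le C(n)\int\big(|\nabla\varphi|^2+\varphi^2\big).
\end{equation}
For $V(s)=|B_s(x)|$ the first inequality yields $V^{(n-1)/n}\le C(n)(V'+V)$. Therefore
\begin{equation}\label{low}
|B_r(x)|\ge r^n/C(n)\quad\mbox{for all }x\in H\mbox{ and all small }r.
\end{equation}
Finally, $B_r(x)\setminus\Sigma$ is connected. For regular $x$ this follows from the definition of $d$. For $x\in\Sigma$, any two points of $B_r(x)$ lie in a ball with regular center that is contained in $B_r(x)$.

\subsection{Quantitative connectedness of $\reg$}\label{conn}

In this subsection we work at unit scale, and all balls have a fixed center. We begin by combining Bochner's formula with stability, an idea that goes back to Schoen and Yau \cite{SY}.

\begin{lemma}[Higher integrability]\label{high}
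Let $\frac12\le\rho'<\rho\le1$. Let $u\in W^{1,2}(B_\rho)$ solve $\Delta u=f$ weakly on $B_\rho\setminus\Sigma$, with $u$ and $f$ bounded. Then
\[
\|\nabla u\|^2_{L^{2n/(n-1)}(B_{\rho'})}\le\frac{C}{(\rho-\rho')^4}\int_{B_\rho}\big(|\nabla u|^2+f^2\big).
\]
\end{lemma}

\begin{proof}
We may assume that the integral on the right equals $1$. Put
\[
\beta=\tfrac{n-2}{n-1},\qquad w=(1+|\nabla u|^2)^{1/2},\qquad v=w^\beta.
\]
Suppose first that $u$ is smooth. As $2-\beta=\frac n{n-1}$, Bochner's formula gives
\[
v\Delta v=\beta w^{2\beta-2}\Big(|\nabla^2u|^2-\tfrac n{n-1}|\nabla w|^2+\langle\nabla u,\nabla f\rangle+\operatorname{Ric}(\nabla u,\nabla u)\Big).
\]
We have $\nabla w=\nabla^2u(\nabla u/w)$. Applying \eqref{kato} to $\nabla^2u$ and to $A$, and using \eqref{ric}, we get
\[
v\Delta v\ge\beta w^{2\beta-2}\big(\langle\nabla u,\nabla f\rangle-|\nabla w||f|\big)-\big(\tfrac{n-2}{n}+C\tau\big)|A|^2v^2-C\tau v^2.
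\]
Let $\eta\ge0$ be Lipschitz with compact support in $B_\rho\setminus\Sigma$. We insert the last inequality into
\begin{equation}\label{ibp}
\int|\nabla(\eta v)|^2=\int\big(v^2|\nabla\eta|^2-\eta^2v\Delta v\big)
\end{equation}
and integrate the term with $\nabla f$ by parts. Since $w^{2\beta-2}\le1$, $\beta w^{2\beta-2}|\nabla w|\le|\nabla v|$ and $w^{2\beta-2}|\nabla u|\le v$, the result is
\[
\int|\nabla(\eta v)|^2\le\big(\tfrac{n-2}{n}+C\tau\big)\int|A|^2\eta^2v^2+C\int\Big(\eta|f||\nabla(\eta v)|+\eta^2f^2+(\eta^2+|\nabla\eta|^2)v^2\Big).
\]
Choose $\tau$ so that $\frac{n-2}n+C\tau\le\frac12(\frac{n-2}n+\theta)$. Then (F3) and Young's inequality give
\begin{equation}\label{cacc}
\int|\nabla(\eta v)|^2\le C\int\Big(\eta^2f^2+(\eta^2+|\nabla\eta|^2)v^2\Big).
\end{equation}
In general $u\in W^{2,p}_{loc}(B_\rho\setminus\Sigma)$ for all $p<\infty$, and \eqref{cacc} follows by smooth approximation.

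Now let $\eta$ have compact support in $B_\rho$, with $0\le\eta\le1$, $\eta=1$ on $B_{\rho'}$ and $|\nabla\eta|\le2/(\rho-\rho')$. Put $Z=\Sigma\cap\operatorname{supp}\eta$. By \eqref{cap} for the volume measure, we may test $\Delta u=f$ with $\varphi^2u$, even if the cutoff $\varphi$ does not vanish near $\Sigma$. As $u$ and $f$ are bounded, this gives $\int_{B_s(y)}|\nabla u|^2=O(s^{n-2})$, uniformly in $y\in Z$. So \eqref{cap} also applies to the measure with density $v^2\le w^2$. We use $\eta\zeta_j$ in \eqref{cacc}, apply \eqref{sob}, and let $j\to\infty$. Since $\int_{B_\rho}v^2\le\Lambda+1$, Fatou's lemma gives $\|\eta v\|^2_{L^{2\nu}}\le C(\rho-\rho')^{-2}$. The claim follows because $2\nu\beta=\frac{2n}{n-1}$ and $\beta\ge\frac12$.
\end{proof}

For $u$ with values in $[0,1]$, put
\[
m(u)=\min\{u,1-u\},\qquad E_\rho(u)=\int_{B_\rho}\big(|\nabla u|^2+m(u)^2\big).
\]

\begin{lemma}[Gap lemma]\label{gap}
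There is $\ve_0=\ve_0(n,\theta,\Lambda)\in(0,1)$ with the following property. If $u\in W^{1,2}(B_1)$, $0\le u\le1$ and $E_1(u)\le\ve_0$, then for $i=0$ or for $i=1$,
\[
\int_{B_{1/2}}(u-i)^2\le64\,E_1(u).
\]
\end{lemma}

\begin{proof}
We alternate smoothing and thresholding, in the manner of the scheme in \cite{MBO}. Put $\rho_k=\frac12+2^{-k-1}$ and $u_0=u$. Suppose that $u_k:B_{\rho_k}\to[0,1]$ is given and that $e_k:=E_{\rho_k}(u_k)\le1$. Let $\chi$ be the characteristic function of $\{u_k>\frac12\}$, so that $|u_k-\chi|=m(u_k)$. Let $v$ minimize
\[
\int_{B_{\rho_k}}\big(|\nabla v|^2+(v-\chi)^2\big)
\]
over $W^{1,2}(B_{\rho_k})$. The minimum is at most $e_k$. Moreover $0\le v\le1$ and $\Delta v=v-\chi$. Define
\[
u_{k+1}=[3v-1]_0^1\ \mbox{ on }B_{\rho_{k+1}},\qquad T=\{\tfrac13<v<\tfrac23\}\cap B_{\rho_{k+1}}.
\]
Since $m(v)\le|v-\chi|$, we have $|T|\le9e_k$. Applying \eqref{sob} to $m(v)$ times a cutoff, we also have $|T|\le(C4^ke_k)^\nu$. H\"older's inequality and Lemma \ref{high} now give
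\[
e_{k+1}\le9\int_T|\nabla v|^2+|T|\le C\,16^ke_k|T|^{1/n}+|T|\le C\,64^k\,e_k^{1+1/n}.
\]
Choose $\ve_0$ with $C\ve_0^{1/n}\le64^{-n}$. By induction, $e_k\le64^{-nk}e_0$ for all $k$.

We have $|u_{k+1}-\chi|\le3|v-\chi|$, so $\|u_{k+1}-u_k\|_{L^2(B_{1/2})}\le4\sqrt{e_k}$. Thus $u_k$ converges in $L^2(B_{1/2})$ to a function within distance $8\sqrt{e_0}$ of $u$. Since $e_k\to0$, the limit has zero gradient and takes values in $\{0,1\}$. It is constant because $B_{1/2}\setminus\Sigma$ is connected.
\end{proof}

\begin{proposition}[Poincar\'e inequality]\label{poin}
At unit scale, every $u\in W^{1,2}(B_1)$ satisfies
\[
\inf_{a\in\R}\int_{B_{1/4}}(u-a)^2\le C\int_{B_1}|\nabla u|^2.
\]
\end{proposition}

\begin{proof}
We may assume that $\int_{B_1}|\nabla u|^2=1$ and that $0$ is a median of $u$ on $B_{1/2}$. By symmetry it suffices to bound $\int_{B_{1/4}}u_+^2$.

Let $\ve\le\ve_0$ be small and put $J=\lceil(1+\Lambda)/\ve\rceil$. The sets $\{j<u<j+1\}$, $0\le j<J$, are disjoint. So on one of them the integral of $|\nabla u|^2+1$ is at most $\ve$, and Lemma \ref{gap} applies to $[u-j]_0^1$. This function vanishes on at least half of $B_{1/2}$. By \eqref{low}, the case $i=1$ is impossible for small $\ve$. Hence
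\[
|\{u>J\}\cap B_{1/2}|\le64\ve.
\]
Choose radii $\rho_k\downarrow\frac14$ with $\rho_0=\frac12$ and with $\rho_k-\rho_{k+1}$ proportional to $(k+1)^{-2}$. Put $V_k=|\{u>2^kJ\}\cap B_{\rho_k}|$. We apply \eqref{sob} to $[u/(2^kJ)-1]_0^1$ times a cutoff. Since $J^{-2}\le\ve$, this gives
\[
V_{k+1}^{1/\nu}\le C\big(4^{-k}\ve+(k+1)^4V_k\big).
\]
If $V_k\le64\ve\,4^{-\nu k}$, then $V_{k+1}\le(C\ve)^\nu4^{-\nu k}$, which is at most $64\ve\,4^{-\nu(k+1)}$ for small $\ve=\ve(n,\theta,\Lambda)$. So this bound holds for all $k$. Consequently $\int_{B_{1/4}}u_+^2\le J^2\big(\Lambda+\sum_k4^{k+1}V_k\big)\le C$.
\end{proof}

\subsection{The region of high curvature}

Next we need an $\ve$-regularity theorem. Results of this kind in Euclidean space are proved in \cite{Be,HLW1}. We need one for intrinsic balls and curved $M$, with a radius $\kappa$ independent of $\Lambda$. Step 2 below adapts Bellettini's De Giorgi iteration for the tilt \cite{Be}.

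\begin{proposition}[$\ve$-regularity]\label{eps}
There are $\kappa=\kappa(n)\in(0,1)$ and $\ve_1=\ve_1(n,\theta,\Lambda)>0$ such that, for $x\in H$ and small $r$,
\[
\int_{B_r(x)}|A|^2\le\ve_1r^{n-2}\quad\mbox{implies}\quad\delta(x)\ge\kappa r.
\]
\end{proposition}

\begin{proof}
We work at unit scale, in normal coordinates $y_1,\dots,y_{n+1}$ around $\iota(x)$.

\medskip\noindent\textbf{Step 1 (Small tilt in the mean).}
The Euclidean projection $P$ onto the tangent plane satisfies $|\nabla P|\le C(|A|+\tau)$. By Proposition \ref{poin}, $P$ is close in $L^2(B_{1/4})$ to one of its values. So, after a rotation of the coordinates, the functions $u=y_{n+1}\circ\iota$ and $w=|\nabla u|\le1+C\tau\le2$ satisfy
\begin{equation}\label{tilt}
\int_{B_{1/4}}w^2\le C(\ve_1+\tau^2).
\end{equation}

\noindent\textbf{Step 2 (Small tilt everywhere).}
Let $a$ be the normal derivative of $y_{n+1}$. Then $a^2=1-w^2+O(\tau)$ and $\nabla^2u=aA+O(\tau)$. Since $\Delta u$ is the sum of $ah$ and the tangential trace of the ambient Hessian of $y_{n+1}$, we also have $|\nabla\Delta u|\le C\tau(1+|A|)$. Where $w>0$, put $e=\nabla u/w$, so that $\nabla w=\nabla^2u(e)$. For $F=w^\beta$ with $0<\beta<1$, Bochner's formula and \eqref{ric} give
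\begin{equation}\label{F}
\Delta F=\beta w^{\beta-2}\Big((1-w^2)|A|^2-\big(1+(1-\beta)(1-w^2)\big)|Ae|^2+O\big(\tau(1+|A|^2)\big)\Big).
\end{equation}
Put $b=1-(1-\beta)\frac{n-1}n$, $\sigma=\beta(b-\frac{n-1}n)$ and $\theta'=\beta b$. By \eqref{kato},
\[
\Delta F\ge(\sigma w^{\beta-2}-\theta'F)|A|^2-C\tau w^{\beta-2}(1+|A|^2).
\]
For $\beta=\frac{n-2}{n-1}$ we have $\sigma=0$ and $\theta'=\frac{n-2}n$. We fix a slightly larger $\beta$, so that $\sigma>0$ and $\theta'<\theta$. Let $k_0=\min\{\sigma/8,10^{-\beta}\}$ and $k\in[k_0/2,k_0]$. Note that $w^{\beta-2}\ge\frac14$. If $C\tau\le\sigma/2$, then
\[
\Delta F\ge-\theta'(F-k)|A|^2-C\quad\mbox{on }\{F>k\}.
\]
The function $v=(F-k)_+$ is bounded. So \eqref{ibp}, (F3) and \eqref{sob}, with the cutoffs \eqref{cap}, give
\[
\|\eta v\|^2_{L^{2\nu}}\le C\int_{\{F>k\}}\big(\eta^2+|\nabla\eta|^2\big)
\]
for Lipschitz $\eta$ with compact support in $B_1$. Hence the volumes
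\[
V_j=\big|\{F>k_0(1-2^{-j-1})\}\cap B_{(1+2^{-j})/8}\big|
\]
satisfy $V_{j+1}\le(C16^jV_j)^\nu$. By \eqref{tilt}, $V_0\le C(\ve_1+\tau^2)$. For small $\ve_1$ and $\tau$ it follows that $V_j\to0$. Thus $w\le\frac1{10}$ on $B_{1/8}\setminus\Sigma$.

\medskip\noindent\textbf{Step 3 (A single graph).}
Let $\Pi=(y_1,\dots,y_n)\circ\iota$, extended continuously to $\Sigma$. On $B_{1/8}\setminus\Sigma$ it is a local diffeomorphism that distorts lengths by a factor of at most $2$. The set $Z=\Pi(\Sigma\cap\overline B_{1/8})$ is compact and $\Hm^{n-4}$-null. Choose a regular point $x'$ with $d(x,x')<\frac1{40}$ and $\Pi(x')\notin Z$. Let $D\subset\R^n$ be the ball of radius $\frac1{20}$ around $\Pi(x')$. Let $Z^*$ consist of the points of $D$ whose segment to the center meets $Z$. This set is relatively closed and $\Hm^{n-3}$-null.

Since $H$ is complete, each of the remaining segments lifts to a path in $B_{1/8}\setminus\Sigma$ starting at $x'$. The endpoints of these lifts define a smooth section $S$ of $\Pi$ over $D\setminus Z^*$ with $|dS|\le2$. Almost every line in a given direction misses $Z^*$, so $S$ extends to a $2$-Lipschitz section $S:D\to H$. In the same way $h\circ S$, computed with the upward normal, extends to a Lipschitz function.

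The function $G=u\circ S$ has $|\nabla G|\le\frac15$. Off $Z^*$ it solves the equation for a graph of mean curvature $h\circ S$. It is a weak solution on all of $D$, because its gradient is bounded and $\Hm^{n-1}(Z^*)=0$. The De Giorgi--Nash and Schauder estimates give $\|G\|_{C^{2,1/2}(\frac12D)}\le C(n)$.

If $S(z)$ is a regular point, then by continuity $S$ agrees near $z$ with a local inverse of $\Pi$. So, for a path $\gamma$ in $\reg$ that starts at $x'$ and has length less than $\frac1{100}$, the set of times where $\gamma=S\circ\Pi\circ\gamma$ is open and closed. It follows that $B_{1/100}(x')\subset S(\frac12D)$, and $|A|\le C(n)$ on the regular part of this ball. Letting $x'\to x$ proves the claim.
\end{proof}

\begin{remark}\label{local}
If $\Sigma=\emptyset$, the proofs so far use (F2) only for the single ball $B_r(x)$ under consideration. Also, they do not use that $|A|$ is unbounded near $\Sigma$.
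\end{remark}

\begin{corollary}[Volume of the curved region]\label{bad}
For $x\in H$, small $r$ and $s>0$,
\[
|\{\delta<s\}\cap B_r(x)|\le Cs^2r^{n-2}.
\]
In particular, $B_r(x)$ contains a point with $\delta\ge\lambda_0r$, where $\lambda_0=\lambda_0(n,\theta,\Lambda)\in(0,1)$.
\end{corollary}

\begin{proof}
By (F2) we may assume that $t=s/\kappa<r$. Take a maximal $2t$-separated subset of $\{\delta<s\}\cap B_r(x)$. The $t$-balls around its points are disjoint. By Proposition \ref{eps}, the integral of $|A|^2$ over each of them exceeds $\ve_1t^{n-2}$. By (F2) and (F3), $\int_{B_{2r}(x)}|A|^2\le Cr^{n-2}$. So there are at most $C(r/t)^{n-2}$ points, and the $2t$-balls around them cover the set. The second claim follows from \eqref{low}.
\end{proof}

\subsection{From the Poincar\'e inequality to \si-uniform curves}\label{curves}

We now test the Poincar\'e inequality on a conformal distance function. This device is familiar from analysis on metric spaces, cf.\ \cite{HK}.

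\begin{lemma}[Curves at one scale]\label{chain}
For $\lambda\in(0,1]$ there is $L=L(n,\theta,\Lambda,\lambda)$ with the following property. Let $8r$ be small, $d(x,y)\le r$ and $\delta(x),\delta(y)\ge\lambda r$. Then $x$ and $y$ are joined by a curve of length at most $Lr$ along which $\delta\ge r/L$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and put $\delta_1=\min\{\delta,1\}$. Let $\phi$ be the distance from $x$ in $(\reg,\delta_1^{-2}g_H)$. Put $T=\phi(y)<\infty$ and $u=\min\{\phi,T\}$. Since $\delta_1$ is $1$-Lipschitz, we have $\delta_1\ge\lambda e^{-\phi}$. Thus $|\nabla u|\le1/\delta_1$, and $\nabla u=0$ where $\delta_1<\lambda e^{-T}$. By Corollary \ref{bad}, each dyadic range of values of $\delta_1$ contributes at most $C$ to $\int_{B_8(x)}\delta_1^{-2}$. Therefore
\[
\int_{B_8(x)}|\nabla u|^2\le C(\lambda)(1+T).
\]
On the other hand, $u\le1$ on $B_{\lambda/2}(x)$ and $u\ge T-1$ on $B_{\lambda/2}(y)$. Both balls lie in $B_2(x)$. So Proposition \ref{poin} and \eqref{low} give $(T-2)_+^2\le C(\lambda)(1+T)$, and hence $T\le C(\lambda)$. Choose a curve from $x$ to $y$ with $\int\delta_1^{-1}\,ds\le T+1$. Its length is at most $T+1$, and $\delta\ge\lambda e^{-T-1}$ along it.
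\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We concatenate these curves dyadically, as in the pipeline construction of \cite{L1}. Let $p\neq q$ be regular points. Put $r=\min\{d(p,q),r_*/24\}$ and $r_k=2^{-k}r$. By Corollary \ref{bad} there are $p_k\in B_{r_k}(p)$ with $\delta(p_k)\ge\lambda_0r_k$. We take $p_k=p$ for large $k$. Lemma \ref{chain}, at the scale $3r_k$, joins $p_{k+1}$ to $p_k$ by a curve of length at most $Cr_k$ on which $\delta\ge r_k/C$. Together these pieces form a curve from $p$ to $p_0$ of length at most $Cr$. At a point of the $k$-th piece, the length travelled from $p$ is at most $Cr_k\le C\delta$. We construct a curve from $q$ to a point $q_0$ in the same way.

Let $J=\lceil d(p,q)/r\rceil$. Since $H$ is a proper length space, there are points $p=z_0,\dots,z_J=q$ with $d(z_i,z_{i+1})\le r$. In each $B_r(z_i)$ choose a point with $\delta\ge\lambda_0r$, the first being $p_0$ and the last $q_0$. Lemma \ref{chain} joins consecutive ones. This gives a curve from $p_0$ to $q_0$ of length at most $CJr$ on which $\delta\ge r/C$.

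The three curves together have length at most $CJr\le C\,d(p,q)$, and they satisfy \eqref{unif} with $c=CJ$. For $M=\R^{n+1}$ we have $J=1$. For closed $M$ we have $J\le1+24\operatorname{diam}H/r_*$.
\end{proof}

\section{Hyperbolic Unfoldings}

\subsection{Hyperbolicity and the Gromov boundary}\label{hyp}

That \si-uniformity implies hyperbolicity is due to Lohkamp \cite{L1}, who adapted the theory of uniform spaces \cite{BHK}. We give a short proof that applies in our setting. It uses the hyperbolic cone metric of Bonk and Schramm \cite{BS}, in the form given by Ibragimov \cite{Ib}. Apart from \eqref{unif}, only (F1) is used.

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1 (Distance estimates).}
For $x,y\in\reg$ put
\[
j(x,y)=\log\Big(1+\frac{d(x,y)}{\min\{\delta(x),\delta(y)\}}\Big).
\]
Along a unit speed curve starting at $x$ we have $|\delta(\gamma(s))-\delta(x)|\le s$. On the first half of a curve satisfying \eqref{unif}, this gives
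\begin{equation}\label{along}
\delta(x)+s\le\delta(\gamma(s))+2s\le3c\,\delta(\gamma(s)).
\end{equation}
Integrating these bounds, starting from either endpoint, yields
\begin{equation}\label{j}
j\le d_{\bp}\le6c^2j.
\end{equation}
So a bounded set in $X$ is bounded in $H$, and $\delta$ has a positive lower bound on it. Hence $X$ is proper, complete and geodesic.

The ball $B_{\delta(x)/2}(x)$ is regular. On it $|A|\le1/\delta(x)$, and $\delta$ agrees with $\delta(x)$ up to a factor $2$. Therefore $B_{a\delta(x)}(x)$ is a graph of gradient at most $1$ over a domain in the tangent plane. Here $a=a(n)>0$ for $M=\R^{n+1}$. For closed $M$, $a$ also depends on $M$ and $\max\delta$. This proves bounded geometry.

\medskip\noindent\textbf{Step 2 (Hyperbolicity).}
Put
\[
D(x,y)=d(x,y)+\max\{\delta(x),\delta(y)\},\qquad\varrho(x,y)=2\log\frac{D(x,y)}{\sqrt{\delta(x)\delta(y)}}.
\]
Multiplying out shows that $D(x,z)\delta(y)\le D(x,y)D(y,z)$, so $\varrho$ is a metric. Since $\delta$ is $1$-Lipschitz, $j\le\varrho\le4j$. The function $D$ satisfies the triangle inequality, and consequently
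\[
D(x,y)D(z,w)\le4\max\{D(x,z)D(y,w),\,D(x,w)D(y,z)\}.
\]
Indeed, by symmetry we may assume that $D(x,z)$ is the least of the four numbers on the right. Then $D(x,y)\le2D(y,z)$ and $D(z,w)\le2D(x,w)$. Taking logarithms shows that $\varrho$ satisfies Gromov's four-point condition with a universal constant.

A metric space satisfying this condition embeds isometrically in a geodesic hyperbolic space with the same constant \cite[Theorem 4.1]{BS}. A geodesic space that embeds quasi-isometrically in a geodesic hyperbolic space is hyperbolic, with a constant depending only on the constants involved \cite[III.H.1.9]{BH}. By \eqref{j}, $X$ is therefore hyperbolic, with a constant depending only on $c$.

\medskip\noindent\textbf{Step 3 (The boundary).}
Fix $o\in\reg$. In a geodesic hyperbolic space, the Gromov product $(x|y)_o$ differs by a bounded amount from the distance of $o$ to a geodesic from $x$ to $y$. Quasi-geodesics stay close to geodesics \cite[III.H.1.7]{BH}. So $(x_i|y_i)_o\to\infty$ holds for $d_{\bp}$ if and only if it holds for $\varrho$. For $\varrho$ we have
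\[
e^{-(x|y)_o}=\frac{\delta(o)D(x,y)}{D(x,o)D(y,o)},
\]
and $D(x,o)$ is comparable to $1+d(x,o)$. Thus, if $x_i\to\xi$ and $y_i\to\xi'$ in $\widehat H$, then $(x_i|y_i)_o\to\infty$ exactly when $\xi=\xi'\in\widehat\Sigma$. For limits in the Gromov compactification $\overline X_G$, the same criterion holds with $\partial_GX$ in place of $\widehat\Sigma$. Both compactifications are metrizable. It follows that the closure of the diagonal of $\reg$ in $\widehat H\times\overline X_G$ is the graph of a bijection. A bijection between compact Hausdorff spaces with closed graph is a homeomorphism.
\end{proof}

\begin{remark}[Other conformal factors]
The conclusions persist when $\delta$ is replaced by a comparable continuous function, such as a smoothing. On area minimizers this includes the \si-distance $\delta'$ of every \si-transform in the sense of \cite{L1}. Indeed, the axioms (S2) and (S3) there give $\delta'\le C\delta$. If $\delta'(x_i)/\delta(x_i)\to0$, then rescaling to $\delta'(x_i)=1$ produces a hyperplane in the limit, contrary to (S1) and (S4). For $\Sigma\ne\emptyset$, the proof of hyperbolicity and the identification of the boundary also apply to $\operatorname{dist}(\cdot,\Sigma)\ge\delta$, that is, to the quasi-hyperbolic metric.
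\end{remark}

\subsection{From \si-uniformity to volume growth}

\begin{proof}[Proof of Theorem \ref{thm3}]
One implication is Theorem \ref{thm1}. For the other, let $H$ be $c$-\si-uniform. In this proof, constants $C$ depend only on $n,\theta,c$. Step 1 of Section \ref{hyp} is available, as it does not use (F2).

\medskip\noindent\textbf{Step 1 (Counting cells).}
Fix a small $a=a(n)>0$ and a maximal $a$-separated set $Z\subset X$. The cells $Q_z=\{d_{\bp}(z,\cdot)\le a\}$, $z\in Z$, cover $H$. They satisfy $Q_z\subset B_{\delta(z)/2}(z)$ and $|Q_z|\le C\delta(z)^n$. Since $X$ is geodesic and has bounded geometry, a ball of radius $R$ in $X$ contains at most $Ce^{CR}$ points of $Z$. By \eqref{j} there is $m=m(n,c)\ge1$ with
\begin{equation}\label{count}
\#\{z\in Z\cap B_{Ts}(y)\mid\delta(z)\ge s\}\le CT^m\quad\mbox{for }y\in H,\ s>0,\ T\ge1.
\end{equation}

Fix $o\in H$. For $r\le\delta(o)$, the Gauss equation and Bishop's inequality give $|B_r(o)|\le Cr^n$. After rescaling, it remains to prove $|B_{1/2}(o)|\le C$ when $\delta(o)\le1$. In this case $\delta\le2$ on $B_1(o)$. So it suffices to bound
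\[
I=\int\omega^{m+2}\,\delta^{-1},\qquad\mbox{where }\omega=(1-d(o,\cdot))_+.
\]
Note that $I<\infty$, because $H$ is smooth and complete. From now on we consider only cells that meet $B_1(o)$. They have $\delta(z)\le4$ and $z\in B_3(o)$. Summing \eqref{count} over dyadic values of $s$ gives
\begin{equation}\label{sum}
\sum_z\delta(z)^{m+1+n}\le C,\qquad\mbox{and hence}\qquad\int_{B_1(o)}\delta^{m+1}\le C.
\end{equation}

\noindent\textbf{Step 2 (Absorption).}
Put $R=2/\kappa$, with $\kappa=\kappa(n)$ from Proposition \ref{eps}. We will choose $\Lambda_1\ge1$ and $\sigma\in(0,1/(2R))$ below.

If $\delta(z)>\sigma\omega(z)$, then $\omega\le2\delta(z)/\sigma$ on $Q_z$. By \eqref{sum}, these cells contribute at most $C\sigma^{-m-2}$ to $I$.

Now let $\delta(z)\le\sigma\omega(z)$, and put $B^z=B_{R\delta(z)}(z)\supset Q_z$. On $B^z$, the function $\omega$ agrees with $\omega(z)$ up to a factor $2$. Let $\ve_1=\ve_1(n,\theta,\Lambda_1)$. We must have
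\[
|B^z|>\Lambda_1(R\delta(z))^n\qquad\mbox{or}\qquad\int_{B^z}|A|^2>\ve_1(R\delta(z))^{n-2},
\]
since otherwise Proposition \ref{eps} and Remark \ref{local} would give $\delta(z)\ge2\delta(z)$. In either case,
\[
\int_{Q_z}\frac{\omega^{m+2}}{\delta}\le C\omega(z)^{m+2}\delta(z)^{n-1}\le C\int_{B^z}\omega^{m+2}\Big(\frac1{\Lambda_1\delta(z)}+\frac{\delta(z)}{\ve_1}|A|^2\Big).
\]
If $y\in B^z$, then $\delta(y)/(R+1)\le\delta(z)\le2\sigma\omega(y)$. By \eqref{count}, for given $y$ there are at most $C$ such $z$ with $\delta(z)$ in any one dyadic range. Summing the two geometric series, we find
\[
I\le C\sigma^{-m-2}+\frac C{\Lambda_1}I+\frac{C\sigma}{\ve_1}\int\omega^{m+3}|A|^2.
\]
By $\theta$-stability, the last integral is at most $C\int\omega^{m+1}$. Since $\omega^{m+1}\le\omega^{m+2}/\delta+\delta^{m+1}$, it is at most $C(I+1)$, by \eqref{sum}. We first choose $\Lambda_1$ large and then $\sigma$ small, so that the terms with $I$ on the right can be absorbed. This gives $I\le C$.
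\end{proof}

\subsection{Counterexamples}

We unwrap a smooth minimal hypersurface lying on one side of the cone over $S^1\times S^{n-2}$. Such hypersurfaces are classical, see \cite{HS} and, for $n=7$, \cite{Li}. We verify the properties we need by the phase plane method of \cite{BDG}. Finite covers of such cones were used by Edelen and Minter \cite{EM} to construct singular stable immersions.

\begin{proof}[Proof of Theorem \ref{thm4}]
\textbf{Step 1 (The profile).}
Let $\ell=n-2\ge5$. Consider
\[
\iota:\R\times\R^{n-1}\to\mathbb C\times\R^{n-1}=\R^{n+1},\qquad\iota(t,y)=\big(f(|y|)e^{it},\,y\big).
\]
This immersion is minimal when the positive function $f=f(s)$ solves
\[
\frac{f''}{1+f'^2}+\frac{\ell f'}{s}=\frac1f.
\]
We take the smooth even solution with $f(0)=1$, for which $f''(0)=1/(\ell+1)$. Put $\xi=s/(\sqrt\ell f)$ and $\zeta=\sqrt\ell f'$, and let a dot denote $s\,\frac d{ds}$. Then
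\[
\dot\xi=\xi(1-\xi\zeta),\qquad\dot\zeta=(\ell+\zeta^2)(\xi-\zeta).
\]
As $s\to0$ we have $\xi\to0$ and $\zeta/\xi\to\ell/(\ell+1)$. So the trajectory starts in
\[
\Omega=\{0<\xi<1,\ \xi^2<\zeta<\xi\}.
\]
On the arc $\zeta=\xi$ we have $\dot\xi-\dot\zeta=\xi(1-\xi^2)>0$. On the arc $\zeta=\xi^2$ we have
\[
\dot\zeta-2\xi\dot\xi=\xi(1-\xi)\big(\ell+\xi^4-2\xi-2\xi^2-2\xi^3\big)>0,
\]
because the last factor is strictly decreasing on $[0,1]$ and equals $\ell-5\ge0$ at $\xi=1$. The two corners of $\Omega$ are equilibria. Hence the trajectory stays in $\Omega$, and $f$ exists for all $s>0$. It satisfies
\begin{equation}\label{prof}
0<f'<1,\qquad\frac{f'}s<\frac1{\ell f},\qquad\max\{1,s/\sqrt\ell\}\le f\le1+s,\qquad f-sf'>0.
\end{equation}

\noindent\textbf{Step 2 (The covers and their unfoldings).}
For a positive integer $Q$, let $H_Q$ be the immersed hypersurface with $t\in\R/2\pi Q\Z$. Let $H_\infty$ be the one with $t\in\R$. They are all two-sided. Their metric is comparable to $f^2dt^2+dy^2$, so they are complete. The normal component $(f-sf')/\sqrt{1+f'^2}$ of the position vector is a Jacobi field, and it is positive by \eqref{prof}. A positive Jacobi field implies stability \cite{FS}, so all these hypersurfaces are stable.

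The principal curvature in the $t$-direction has absolute value $1/(f\sqrt{1+f'^2})$. In the $\ell$ spherical directions the absolute value is $f'/(s\sqrt{1+f'^2})$. The remaining one is determined by minimality. So \eqref{prof} shows that $|A|$ is comparable to $1/f$. Since $f$ is $1$-Lipschitz on the hypersurface, $\delta$ is comparable to $f$, and thus to $1+|y|$. The unfolding is therefore bi-Lipschitz to the product metric
\begin{equation}\label{prod}
dt^2+(1+|y|)^{-2}dy^2,
\end{equation}
with a constant that depends only on $n$. Radial rays minimize length in the second factor. So for $H_Q$, the metric \eqref{prod} contains an isometrically embedded Euclidean square of side $\pi Q$. For $H_\infty$ it contains a Euclidean half-plane.

Suppose that a geodesic $\Delta$-hyperbolic space contains an $L$-bi-Lipschitz copy of a square. Rescaling to $\Delta=1$ and applying \cite[III.H.1.9]{BH} shows that the side of the square is at most $C(L)\Delta$. Hence the unfolding of $H_\infty$ is not hyperbolic, and that of $H_Q$ has hyperbolicity constant at least $Q/C(n)$.

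\medskip\noindent\textbf{Step 3 (Volumes).}
In $H_\infty$, the ball of radius $r$ around $o=(0,0)$ contains $\{|t|,|y|\le r/3\}$ and is contained in $\{|t|,|y|\le r\}$. The volume element is comparable to $(1+|y|)\,dt\,dy$. So $|B_r(o)|$ is comparable to $r^{n+1}$ for $r\ge1$, which proves (i). The same computation shows that the embedded hypersurface $H_1$ has finite density at infinity. By the monotonicity formula, $H_Q\in\F(1,C(n)Q,0)$. This proves (ii).

\medskip\noindent\textbf{Step 4 (The catenoid).}
The $n$-dimensional catenoid satisfies (F1) and (F2), and it is $\frac{n-2}n$-stable by a theorem of Tam and Zhou \cite{TZ}. Any curve between far away points on its two ends crosses the waist, where $\delta$ is bounded. So \eqref{unif} fails for every $c$. The unfolding is a proper geodesic space with two ends, whereas $\widehat\Sigma$ is a single point. This proves (iii).
\end{proof}

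\appendix
\section{Embedded Hypersurfaces}

We use two published results.
\begin{itemize}
\item \emph{Maximum principle} \cite{Il}, see also \cite[Theorem 19.1]{W}. If the supports of two stationary integral $n$-varifolds in an $(n+1)$-manifold meet in an $\Hm^{n-2}$-null set, then they are disjoint.
\item \emph{Compactness} \cite{SS}. Consider embedded stable minimal hypersurfaces with locally bounded areas and singular sets of dimension at most $n-7$, in smoothly converging metrics. A subsequence converges as varifolds. The singular set of the limit has dimension at most $n-7$, and away from it the convergence is smooth with finitely many sheets.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor}]
\textbf{Step 1 (Volume and stability).}
The monotonicity formula bounds the area of $H$ in ambient $r$-balls by $\Lambda r^n$. This gives (F2), and it allows us to construct the cutoffs \eqref{cap} from ambient balls. The complement of $\Sigma$ in an ambient coordinate ball is simply connected, so $\reg$ is two-sided there. In case (b), condition (F3) therefore holds with $\theta=1$ and $K=0$.

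In case (a), every $p\in H$ has a punctured neighborhood in which $\reg$ is stable. Otherwise there would be infinitely many disjointly supported variations with negative second variation. Since $n\ge3$, a cutoff removes the puncture. Thus $\int|A|^2\varphi^2\le\int(|\nabla\varphi|^2+C(M)\varphi^2)$ for $\varphi$ supported in such a neighborhood. Choose finitely many smooth functions $\chi_i$, supported in these neighborhoods, with $\sum\chi_i^2=1$ on $H$. Then
\[
\sum|\nabla(\chi_i\varphi)|^2=|\nabla\varphi|^2+\varphi^2\sum|\nabla\chi_i|^2,
\]
and (F3) follows with $\theta=1$ and some $K$.

\medskip\noindent\textbf{Step 2 (The completion).}
Let $\widetilde H$ be the disjoint union of the completions of the components of $\reg$, and let $\iota:\widetilde H\to H$ be the natural map. The ambient cutoffs give \eqref{sob} and \eqref{low} on $\widetilde H$. Hence, for small $r$, an $r$-separated subset of the preimage of an ambient $r$-ball has a bounded number of points. It follows that $\iota$ is proper with finite fibers, and that $\iota^{-1}(\Sigma)$ is $\Hm^{n-4}$-null. The map is onto, and it is one-to-one over $\reg$.

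Suppose that $p\ne q$ have the same image $z$. Choose disjoint closed balls around $p$ and $q$ whose boundaries miss $\iota^{-1}(z)$. Within a small ambient ball around $z$, the regular parts of these two balls are unions of components of $\reg$. By the cutoff argument, they define stationary varifolds there. Both supports contain $z$, and they meet only in $\Sigma$. This contradicts the maximum principle. So $\iota$ is a homeomorphism, and $\reg$ is connected because $H$ is.

If $|A|$ were bounded near some $p\in\Sigma$, the hypothesis of Proposition \ref{eps} would hold on a small ball around $p$. By Remark \ref{local} and Step 3 of that proof, $H$ would be a $C^2$ minimal graph near $p$, and $p$ would be regular. This proves (F1), so Theorems \ref{thm1} and \ref{thm2} apply.

\medskip\noindent\textbf{Step 3 (Multiplicity one).}
Let $H_i$ be blow-ups or blow-downs of $H$ around $p\in H$ that converge to a cone $\mathbf C$. We first claim:
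\begin{equation}\label{regpt}
\mbox{if }x_i\in H_i,\ x_i\to x\mbox{ and }\inf\delta(x_i)>0,\mbox{ then }x\mbox{ is a regular point of }\mathbf C.
\end{equation}
Indeed, the graphs around $x_i$ subconverge to a smooth minimal disc $D\ni x$ in the support of $\mathbf C$. The set $D\setminus\operatorname{sing}\mathbf C$ is connected, so $\mathbf C$ has a constant multiplicity $k$ on it. Near $x$, the difference $\mathbf C-k|D|$ is a stationary integral varifold whose support meets $D$ only in $\operatorname{sing}\mathbf C$. By the maximum principle this support misses $x$, which proves \eqref{regpt}.

Write $|x-p|$ for the ambient distance. Every $x\in H$ for which $|x-p|$ is sufficiently small, or sufficiently large, is joined by a curve of length at most $2|x-p|$ to a point $x'$ with $|x'-p|\le\frac12|x-p|$. Otherwise we rescale a sequence of counterexamples to $|x_i-p|=1$. By Corollary \ref{bad} and \eqref{regpt}, suitable points of $B_{1/10}(x_i)$ subconverge to a regular point $z$ of a tangent cone. Lifting the regular segment from $z$ to $z/4$ to their sheets gives a contradiction. By iteration, $d(x,p)\le4|x-p|$ near $p$. In case (b) we also get $d(x,p)\le4|x-p|+C(H,p)$ everywhere.

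Now suppose that $\mathbf C$ has multiplicity at least $2$ at a regular point $z$. Take points $x_i,y_i\in H_i$ over $z$ on different sheets. Then $\delta(x_i)$ and $\delta(y_i)$ are bounded below, and $d(x_i,y_i)$ is bounded by the previous paragraph. By Theorem \ref{thm1} and \eqref{along}, the two points are joined by curves of bounded length on which $\delta$ is bounded below. By \eqref{regpt}, these curves accumulate only on a compact subset of the regular part of $\mathbf C$. That regular part is two-sided, as in Step 1. Near the compact subset, $H_i$ therefore consists of disjoint ordered graphs, and no curve passes from one of them to another. This is a contradiction.
\end{proof}

\end{document}
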